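\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}

\numberwithin{equation}{section}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{cor}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[equation]{Remark}
\newtheorem{example}[equation]{Example}

\newcommand{\ind}{\operatorname{ind}}
\newcommand{\Ch}{\operatorname{Ch}}
\newcommand{\Num}{\operatorname{N}}
\newcommand{\cd}{\operatorname{cdim}}
\newcommand{\tp}{\operatorname{top}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\aug}{\mathrm{aug}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\eps}{\varepsilon}

\title[Incompressibility of varieties of isotropic ideals]
{Canonical dimension of classical flag varieties and incompressibility of varieties of isotropic ideals}
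\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{document}

\begin{abstract}
Let $A$ be a central simple algebra, taken alone or together with a quadratic pair, a symplectic involution, or a unitary involution. For a prime power $p^m$ dividing the index of $A$, let $X$ be the variety of isotropic right ideals of reduced dimension $p^m$. Apart from some boundary cases of orthogonal type, we compute the canonical $p$-dimension of $X$ in terms of Schur and Witt indexes, and so decide when $X$ is $p$-incompressible. The algebra need not be a division algebra, and nothing is assumed to be generic. This extends Karpenko's theorem on generalized Severi-Brauer varieties to all classical types.

For an arbitrary variety of flags of isotropic ideals, we show that the canonical $2$-dimension is the sum of an explicit Severi-Brauer term and of explicit terms attached to some of the steps of the splitting pattern.
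\end{abstract}

\maketitle

\section{Introduction}

The canonical $p$-dimension $\cd_pX$ of a smooth complete variety $X$ over a field $F$ measures how far $X$ can be compressed by correspondences of degree prime to $p$ (see \S\ref{rational}). If $\cd_pX=\dim X$, one says that $X$ is {\em $p$-incompressible}. All rational self-maps of such a variety are dominant.

Karpenko proved in \cite[Theorem 4.3]{upper} that the generalized Severi-Brauer varieties $X(p^m;D)$ of a division algebra $D$ of $p$-primary degree are $p$-incompressible. An equivalent form is as follows. Let $A$ be a central simple algebra of degree $n$, let $i$ be the $p$-part of $\ind A$, and let $d=p^m$ divide $i$. Then
\begin{equation}\label{old}
\cd_pX(d;A)=d(i-d)=\dim X(d;A)-d(n-i).
\end{equation}

Our main result, the incompressibility theorem (Theorem \ref{main}), extends this to the other classical types. We allow $A$ to carry a quadratic pair, a symplectic involution, or a unitary involution $\sigma$, and then we take $p=2$. In the absence of $\sigma$ all ideals count as isotropic. Put $\eps=2$ in the unitary case and $\eps=1$ otherwise. Let $X$ be the variety of isotropic right ideals of reduced dimension $d$, and let $\kappa$ be the largest reduced dimension of an isotropic ideal over a prime to $p$ extension of $F(X)$. If $\sigma$ is absent or anisotropic in a suitable sense, and some boundary cases of orthogonal type are left out, then
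\begin{equation}\label{new}
\cd_pX=\dim X-\eps d\cdot\max(0,\kappa-i).
\end{equation}
Thus $X$ is $p$-incompressible if and only if $\kappa\leq i$. Without $\sigma$ we have $\kappa=n$, and \eqref{new} is \eqref{old}. For isotropic $\sigma$ the value is $\eps d(i-d)$. We also show that $\kappa$ is at most the $2$-part of $n-\kappa$ in the anisotropic case (Theorem \ref{witt}). Consequently, $X$ is $2$-incompressible when $\sigma$ is adjoint to such an anisotropic hermitian form of rank $2^s+1$ over any division algebra of $2$-primary degree (Corollary \ref{cor}).

Several cases of \eqref{new} were known. These include quadrics (Vishik, Karpenko and Merkurjev; see \cite{quadrics} and \cite[\S90]{EKM}), hermitian forms over quaternion algebras \cite{quaternion}, and division algebras with involution \cite{osg}, \cite{ug}. So the index was very small or equal to the degree. We treat all indexes by one argument, in any characteristic. It uses \eqref{old} and its analogue for quadratic Weil transfers \cite{qweil}, but not the other cases just listed.

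We begin with an arbitrary projective homogeneous variety $X$. Let $Z$ be $X(d;A)$ or, in the unitary case, its Weil transfer. If $d$ divides $\ind A_{F(X)}$, we show in Theorem \ref{general} that
$$
\cd_p(X\times Z)=\cd_pX_{F(Z)}+\eps d(d'-d)
$$
for a power $d'$ of $p$. For every variety $X$ of flags of isotropic ideals we then compute $d'$, and we write $\cd_2X_{F(Z)}$ as a sum of explicit integers indexed by a subset $J$ of the splitting pattern (Theorem \ref{classical}). For complete flags of orthogonal type, the effect of splitting $A$ was studied in \cite{QSZ} and \cite{Zh}. For quadratic forms, $J$ is a counterpart of Vishik's $J$-invariant \cite[\S88]{EKM} and of the intermediate $J$-invariants of Lavrenov, Sechin and Zhykhovich \cite{LSZ}.

Theorem \ref{classical} gives the exact value when the splitting pattern has at most one step. For longer patterns it gives only a list of possible values, since we do not determine $J$. In general $J$ cannot be read off from Witt and Schur indexes (Example \ref{example}).

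We work with cycles over $F(X)$ modulo numerical equivalence. Their relation to canonical dimension is due to Karpenko \cite{products}, and they are also used in \cite{DQ} and \cite{LSZ}. The coaction in \S\ref{rational} is modelled on that of Petrov and Semenov \cite{PS}.

\section{Preliminaries}

\subsection{Numerical Chow rings}

We fix a prime $p$ and write $\Ch$ for Chow groups modulo $p$. A field is {\em $p$-special} if the degrees of its finite extensions are powers of $p$. Every field has a {\em $p$-special closure}, a $p$-special algebraic extension whose finite subextensions have degree prime to $p$ \cite[\S101.B]{EKM}. A {\em homogeneous variety} is a projective homogeneous variety under a semisimple group. In particular, it is geometrically connected.

For a smooth projective variety $Y$, let $\Num(Y)$ be the quotient of $\Ch(Y)$ by the kernel of the pairing $\deg(xx')\in\F_p$. This ring is graded by codimension, and it has pull-backs and push-forwards. Classes which agree over an algebraic closure agree in $\Num(Y)$. If the base field is $p$-special and $Y$ has no rational point, then $\Num(Y)=0$.

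For a finite-dimensional connected graded $\F_p$-algebra $N$, we write $N^+$ for the ideal of elements of positive degree, $\aug:N\to\F_p$ for the augmentation, and $\tp N$ for the largest degree in which $N$ is non-zero.

\begin{lemma}\label{bb}
Let $Y$ be homogeneous under a group $G$ over a $p$-special field.
\begin{enumerate}
\item If a split torus acts on $Y$ and its rational fixed points are isolated in the fixed locus, then their number is $\dim\Num(Y)$.
\item $\Num(Y\times Y')=\Num(Y)\otimes\Num(Y')$ for any smooth projective $Y'$.
\item Assume that $Y$ has a rational point. Let $f:Y\to Y'$ be an equivariant morphism of $G$-homogeneous varieties and let $\Phi$ be the fiber over a rational point. Then $\Num(Y)\to\Num(\Phi)$ is surjective, and homogeneous lifts of a basis of $\Num(\Phi)$ form a basis of $\Num(Y)$ over $\Num(Y')$.
\end{enumerate}
\end{lemma}

\begin{proof}
By \cite{brosnan}, the motive of $Y$ is a sum of shifts of the motives of the components of the fixed locus. Components without rational points contribute nothing to $\Num(Y\times Y')$. This gives (1). It also gives (2), because a maximal split torus $S\subset G$ satisfies the hypothesis of (1): a parabolic subgroup containing $S$ contains its centralizer.

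In (3), $f$ is trivial over a big cell containing the given point, whence the surjectivity. If $u_a$ and $u^a$ lift dual bases of $\Num(\Phi)$, the matrix $f_*(u_au^{a'})$ is the identity modulo $\Num(Y')^+$. So it is invertible and the $u_a$ are independent. Finally, choose $S$ fixing the given point. Its normalizer permutes transitively the rational $S$-fixed points of $Y'$. Hence $\dim\Num(Y)=\dim\Num(Y')\cdot\dim\Num(\Phi)$ by (1).
\end{proof}

The next lemma is a form of the argument of Milnor and Moore \cite{MM}.

\begin{lemma}\label{mm}
Let $R\subset N$ be finite-dimensional connected graded commutative $\F_p$-algebras, and let $H=N/R^+N$. Let $\varphi:N\to H\otimes N$ be a graded ring homomorphism which maps $R$ injectively into $1\otimes N$ and for which $s=(\id\otimes\aug)\varphi$ is surjective. Then $s$ induces an automorphism of $H$, homogeneous lifts of a basis of $H$ form a basis of $N$ over $R$, and $\varphi^{-1}(1\otimes N)=R$.
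\end{lemma}

\begin{proof}
The map $s$ kills $R^+$, which gives the first statement. The lifts $u_a$ generate $N$ over $R$. Let $u=\sum\beta_au_a$ with $\beta_a\in R$ not all zero, and let $t$ be the largest degree of a $u_a$ with $\beta_a\ne0$. The component of $\varphi(u)$ in $H^t\otimes N$ is
$$
\sum_{\deg u_a=t}(s(u_a)\otimes1)\,\varphi(\beta_a)\ne0.
$$
Hence $u\neq0$, and $\varphi(u)\in1\otimes N$ only if $t=0$.
\end{proof}

\subsection{Rational classes and canonical dimension}\label{rational}

Let $Y$ be a homogeneous $F$-variety and $K$ a $p$-special closure of $F(Y)$. Then $\cd_pY$ is the least dimension of a closed subvariety of $Y$ having a $K$-point \cite{KM}. It does not change when $F$ is replaced by its $p$-special closure. We call two homogeneous varieties {\em equivalent} if each has a point over a $p$-special closure of the function field of the other. Equivalent varieties have points over the same $p$-special extensions of $F$, and they have the same canonical $p$-dimension.

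{\em From now on $F$ is $p$-special, unless stated otherwise.} For a homogeneous $F$-variety $Y'$, let $R(Y')$ be the image of $\Ch(Y')$ in $\Num(Y'_K)$. We call its elements {\em rational}.

\begin{lemma}\label{lift}
If $L$ is a $p$-special closure of a field $L_0\supset F$, then $\Ch(Y'_{L_0})$ and $\Ch(Y'_L)$ have the same image in the Chow group over an algebraic closure. The map $\aug\otimes\id:R(Y\times Y')\to\Num(Y'_K)$ is surjective.
\end{lemma}

\begin{proof}
The absolute Galois groups of $L_0$ and $L$ act on the geometric Chow group through that of $F$. The latter is a pro-$p$ group, so they have the same image in it. Therefore a class defined over a finite subextension $L_1/L_0$ of $L$ is Galois invariant, and its norm is geometrically its multiple by $[L_1:L_0]$. This proves the first statement. The second follows, since $\aug\otimes\id$ is induced by the surjection $\Ch(Y\times Y')\to\Ch(Y'_{F(Y)})$.
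\end{proof}

Put $N=\Num(Y_K)$, $R=R(Y)$, and $H=H(Y)=N/R^+N$.

\begin{prop}\label{coaction}
There are graded ring homomorphisms
$$
\rho:\Num(Y'_K)\to H\otimes\Num(Y'_K),
$$
natural in $Y'$, which take $(\aug\otimes\id)\xi$ to the image of $\xi$ for every $\xi\in R(Y\times Y')$. For $Y'=Y$ we have $\rho^{-1}(1\otimes N)=R$, and $s=(\id\otimes\aug)\rho$ induces an automorphism of $H$. Moreover,
$$
\cd_pY=\tp H=\dim Y-\tp R.
$$
\end{prop}

\begin{proof}
Lift dual homogeneous bases of $\Num(Y'_K)$ to $\xi_a,\xi^a\in R(Y\times Y')$. The $\xi_a$ form a basis of $N\otimes\Num(Y'_K)$ over $N$. Let $f$ be the projection to $Y$. The matrix $f_*(\xi_a\xi^{a'})$ has entries in $R$ and is the identity modulo $R^+$, so it is invertible over $R$. Hence the coordinates of any $\xi\in R(Y\times Y')$ in the basis $\xi_a$ lie in $R$. They lie in $R^+$ if $(\aug\otimes\id)\xi=0$. Thus $\rho$ is well defined. It is clearly multiplicative and natural.

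Let $Y'=Y$. We have $\rho(\beta)=1\otimes\beta$ for $\beta\in R$. Since $R(Y\times Y)$ is stable under transposition, $s$ is surjective by Lemma \ref{lift}. So Lemma \ref{mm} applies. In particular, $\tp H+\tp R=\dim Y$.

A subvariety of $Y$ with non-zero class in $N$ has a $K$-point. Therefore $\cd_pY\leq\dim Y-\tp R$. Conversely, let $Y_0\subset Y$ have a $K$-point. There is a cycle $\xi$ on $Y\times Y_0$ such that $(\aug\otimes\id)\xi$ is the class of a point. This class is the product of an element of $R$ of top degree and a lift of an element of $H$ of top degree $t$. Hence its image under $\rho$ has a non-zero component in $H^t\otimes N$. It follows that $\xi\cdot(1\otimes u)\ne0$ for some $u\in N^t$, and so $\dim Y_0\geq t$.
\end{proof}

Since $\rho(R^+N)\subset H\otimes R^+N$, we also get a ring homomorphism
$$
\Delta:H\to H\otimes H,\qquad(\aug\otimes\id)\Delta=\id,\qquad(\id\otimes\aug)\Delta=s.
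$$

\subsection{Varieties of isotropic ideals}\label{ideals}

We refer to \cite{KMRT} for algebras with involution. We consider an algebra $A$ of degree $n$ of one of four types:
\begin{itemize}
\item {\em linear}: $A$ is central simple over $F$, and all its ideals are called isotropic;
\item {\em orthogonal}: $A$ is central simple over $F$ with a quadratic pair $\sigma$, and $n\geq3$;
\item {\em symplectic}: $A$ is central simple over $F$ with a symplectic involution $\sigma$;
\item {\em unitary}: $A$ is central simple over a separable quadratic field extension $F'/F$, with a unitary $F'/F$-involution $\sigma$.
\end{itemize}
In the last three types $p=2$. Nothing is lost: over a $p$-special field with $p$ odd, orthogonal and symplectic groups are split and there are no quadratic field extensions. In the orthogonal type with $n$ even and trivial discriminant, we write $C_+\times C_-$ for the Clifford algebra. If $4\mid n$, then $[C_+]+[C_-]=[A]$ and $2[C_\pm]=0$ in the Brauer group.

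Let $d$ divide $\ind A$, which is now a power of $p$. Let $Z$ be $X(d;A)$, or its Weil transfer to $F$ in the unitary type. With $\eps$ as in the introduction, put
$$
b=\eps d^2,\qquad r=n/d,\qquad c=(\ind A)/d.
$$
Then $\dim Z=b(r-1)$ and $\ind A_{F(Z)}=d$. By \cite[Corollary 4.4]{upper} and, in the unitary type, \cite{qweil}, we have
\begin{equation}\label{input}
\cd_pZ=b(c-1).
\end{equation}
If $\sigma$ is present and $d\leq n/2$, the isotropic ideals form a smooth subvariety $X_d\subset Z$. Its codimension $g$ is $d(d+1)/2$, $d(d-1)/2$, or $d^2$ in the orthogonal, symplectic, or unitary type respectively.

Let $E\supset F$ be a $p$-special field with $\ind A_E=d$. In the unitary type we require $E\otimes F'$ to be a field, which will be the case for all fields used below. Write $A_E=\End_C(V)$ with a division algebra $C$. Then $\dim_EC=b$ and $V$ has rank $r$ over $C$. Ideals of reduced dimension $jd$ correspond to subspaces of rank $j$, so $Z_E$ is the variety of $C$-lines in $V$. Let $T$ be its tautological bundle, and let $y$ be the top Chern class of the rank $b$ bundle $\Hom_C(T,C)$. Then $y^j$ is the class of the variety of lines in a subspace of corank $j$. The geometric image of $y$ does not depend on $E$.

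\begin{lemma}\label{Z}
$\Num(Z_E)=\F_p[y]/(y^r)$. The numerical classes $y^c$ and $1\otimes y-y\otimes1$ come from cycles on $Z$ and on $Z\times Z$ defined over $F$.
\end{lemma}

\begin{proof}
The split torus given by a basis of $V$ has $r$ rational fixed points, and $\deg y^{r-1}=1$. So the first statement follows from Lemma \ref{bb}(1). The class $y^c$ is the top Chern class of $\Hom_A(I,I_0)$, where $I$ is the tautological ideal and $I_0$ is a minimal right ideal of $A$. On $Z\times Z$, consider the top Chern class of $\Hom_A(I_2,I_1)$, where $I_1,I_2$ are the two tautological ideals. Numerically it is a linear combination of $1\otimes y$ and $y\otimes1$. It restricts to $y$ on $\mathrm{pt}\times Z_E$. It restricts to $0$ on the diagonal, where the bundle has a nowhere vanishing section.
\end{proof}

\begin{lemma}\label{X}
Assume that $\sigma$ is present and that a maximal totally isotropic subspace $W\subset V$ has rank $k\geq1$. Assume that $d>1$ in the symplectic type. Let $P$ be the variety of lines in $W$, let $X$ be the component of $(X_d)_E$ containing $P$, and let $z=[P]$. Then $z$ has codimension $b(r-k)-g$, we have $y^k=0$ in $\Num(X)$, and the elements $y^a,y^az$ with $0\leq a<k$ form a basis of $\Num(X)$.
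\end{lemma}

\begin{proof}
A Witt decomposition of $V$ gives a split torus of rank $k$. Its rational fixed points on $X$ are the $2k$ lines of a hyperbolic basis. (If $X_d$ is disconnected, then $r=2$ and $d$ is even, so both lines lie in $X$.) Thus $\dim\Num(X)=2k$.

We have $\deg(y^{k-1}z)=1$. Also $\deg y^a=0$ for all $a$. Indeed, $b$ does not divide $\dim X=b(r-1)-g$ unless $X$ is a quadric, and a quadric has degree $2$. So the Gram matrix of the listed elements is invertible, and $y^k$ is orthogonal to all of them.
\end{proof}

\begin{lemma}\label{index}
Assume that $\sigma$ is present. Let $X_\kappa$ be a geometrically connected component of the variety of isotropic ideals of reduced dimension $\kappa$. Put $n_0=n-2\kappa$ and $t=\gcd(\kappa,\ind A)$. Then $\ind A_{F(X_\kappa)}=t$, except possibly for orthogonal $\sigma$ of trivial discriminant in the following cases:
\begin{enumerate}
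\item $n_0=t=2$;
\item $n_0=t=4$ and one of $C_\pm$ is split;
\item $n_0=0$ and $\kappa$ is even.
\end{enumerate}
In case (3), the index for the component corresponding to $C_+$ is $\gcd(t,\ind C_-)$.
\end{lemma}

\begin{proof}
The index divides $t$, and $t$ divides $n_0$. In the unitary type, $X_\kappa$ becomes over $F'$ the variety of flags of ideals of dimensions $\kappa$ and $n-\kappa$, and the statement is the usual index reduction formula.

In the other types we may assume that $n$ is even. By \cite{MPW}, the index is the greatest common divisor of the numbers
$$
[F_M:F]\cdot\dim M\cdot\ind(A\otimes A_M).
$$
Here $M$ runs over the irreducible representations of the Levi subgroup of the simply connected group, $F_M$ is the field of definition of the highest weight, and $A_M$ is its Tits algebra. We use the divisibility properties of $\dim M$ from \cite{maxind}.

Let $M$ be a representation of $\mathrm{GL}_\kappa\times\mathrm{Sp}_{n_0}$ or of $\mathrm{GL}_\kappa\times\mathrm{SO}_{n_0}$. If the element $-1$ of one of the factors acts non-trivially, then $\dim M$ is divisible by the $2$-part of $\kappa$ or of $n_0$ respectively. The only exception is the factor $\mathrm{SO}_2$, and there $[F_M:F]=2$ if the discriminant is non-trivial. If both elements act trivially, then $A_M$ is split. So our number is divisible by $t$ outside case (1).

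For the remaining, spinorial, $M$ and $n_0>0$, the dimension is divisible by $2^{n_0/2-1}$. This is divisible by $t$ unless $n_0=t\in\{2,4\}$. The missing factor $2$ is then supplied by $[F_M:F]$ if the discriminant is non-trivial. If it is trivial and $n_0=t=4$, the factor is supplied by $\ind(A\otimes C_\pm)=\ind C_\mp$ outside case (2).

Finally, for $n_0=0$ a spinorial $M$ is the product of a representation of $\mathrm{GL}_\kappa$ and the character $\det^{1/2}$, whose Tits algebra is $C_+$. This gives the value in case (3).
\end{proof}

\section{Decomposition theorems for canonical dimension}

We keep the notation of \S\ref{ideals}. In the first theorem $X$ need not be related to $A$.

\begin{thm}[General decomposition theorem]\label{general}
Let $X$ be a homogeneous $F$-variety such that $d$ divides $\ind A_{F(X)}$, and let $Y=X\times Z$. There is a power $c'$ of $p$ such that
$$
\cd_pY=\cd_pX_{F(Z)}+b(c'-1),\qquad\ind A_{F(X)}\leq dc'\leq\ind A.
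$$
For $0<j\leq r$, the class $y^j$ lies in $R(Y)$ if and only if $c'$ divides $j$.
\end{thm}

\begin{proof}
Let $F_1$ be a $p$-special closure of $F(Z)$ and let $K$ be a $p$-special closure of $F_1(X)$. Then $K$ is a $p$-special closure of $F(Y)$, we have $\ind A_K=d$, and $N=\Num(X_K)[y]/(y^r)$. Let $\bar y$ be the image of $y$ in $H$, and let $c'$ be the least positive integer with $\bar y^{c'}=0$. By Lemma \ref{Z}, $c'\leq c$ and
$$
\rho(y)=1\otimes y-\bar y\otimes1.
$$
Applying $\Delta$ to $\bar y^{c'}$, we get $(1\otimes\bar y-\bar y\otimes1)^{c'}=0$. So $p$ divides $\binom{c'}{a}$ for $0<a<c'$, that is, $c'$ is a power of $p$. In particular $c'\mid r$. Now $\rho(y^{c'})=1\otimes y^{c'}$, whence $y^{c'}\in R$. Conversely, let $y^j\in R$ with $0<j<r$, and let $q$ be the $p$-part of $j$. The term $\binom jq(-\bar y)^q\otimes y^{j-q}$ of $\rho(y^j)$ vanishes, so $c'\mid q$.

The elements $1,y,\dots,y^{c'-1}$ are independent over $R$. Indeed, if $t<c'$ and $\beta_a\in R$, then the component of $\rho(\sum_{a\leq t}\beta_ay^a)$ in $H^{bt}\otimes N$ is $(-\bar y)^t\otimes\beta_t$. It follows that the subring $R[y]$ satisfies
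$$
\tp R[y]=\tp R+b(c'-1).
$$

Let $R_1$ be the image of $\Ch(X_{F_1})$ in $\Num(X_K)$. The coefficient of $y^a$ in $\beta\in R$ is the push-forward of $\beta y^{r-1-a}$ to $X$. It lies in $R_1$, because $y$ is defined over $F_1$. The constant coefficient is the restriction of $\beta$ to the generic point of $Z$. So every element of $R_1$ occurs as a constant coefficient, by Lemma \ref{lift}. As $y$ is nilpotent, $R[y]=R_1[y]/(y^r)$. Thus $\tp R[y]=\tp R_1+\dim Z$, and Proposition \ref{coaction} gives the formula for $\cd_pY$.

Finally, restrict the rational class $y^{r-c'}$ to $Z_{F(X)}$. We obtain $\cd_pZ_{F(X)}\leq b(c'-1)$. By \eqref{input}, this means $\ind A_{F(X)}\leq dc'$.
\end{proof}

We now assume that $\sigma$ is present. Let $X$ be any homogeneous variety of flags of isotropic ideals, and let $K$ be a $2$-special closure of $F(X)$. We take $d=\ind A_K$, and we let $\kappa=kd$ be the largest reduced dimension of an isotropic ideal of $A_K$. We leave aside the symplectic type with $d=1$, where $X$ is equivalent to $X(1;A)$.

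Let $X_\kappa$ be a component, having a $K$-point, of the variety of isotropic ideals of reduced dimension $\kappa$. We put
$$
d'=\gcd(\kappa,\ind A),
$$
except in the {\em half-spin case}, where $\sigma$ is orthogonal, $n=2\kappa$, and $\kappa$ is even. In that case one of $C_\pm$ splits over $K$, and both do if and only if $d=1$. We choose the signs so that $C_+$ splits over $K$ and, if $d=1$, so that $\ind C_+\leq\ind C_-$. We take for $X_\kappa$ the component corresponding to $C_+$ and put
$$
d'=\gcd(\kappa,\ind A,\ind C_-).
$$

Let $F_1$ be a $2$-special closure of $F(Z)$. For $0\leq j\leq k$, let $Y_j$ be the $F_1$-variety of flags of isotropic ideals of reduced dimensions $d,2d,\dots,jd$. Here $Y_0=\Spec F_1$, and $Y_k$ is taken over $X_\kappa$. The {\em splitting pattern} $\Sigma$ is the set of those $j<k$ for which $Y_{j+1}$ has no point of odd degree over $F_1(Y_j)$.

\begin{thm}[Classical decomposition theorem]\label{classical}
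There is a subset $J\subset\Sigma$, containing the largest element of $\Sigma$ if $\Sigma\ne\emptyset$, such that
$$
\cd_2X=\eps d(d'-d)+\sum_{j\in J}e_j,\qquad\text{where }e_j=\eps d(n-\kappa-jd)-g.
$$
\end{thm}

\begin{proof}
The variety $X$ is equivalent to $X_\kappa\times Z$, and $(X_\kappa)_{F_1}$ is equivalent to $Y_k$. Over $2$-special closures of the function fields of these varieties, the index of $A$ is $d$ and the Witt index is $k$. Numerical rings are taken over the appropriate one of these fields. By Theorem \ref{general}, it suffices to prove that $\cd_2Y_k=\sum_{j\in J}e_j$ and that $dc'=d'$ for $X_\kappa\times Z$.

We start with $Y_k$. Let $H=H(Y_k)$, and let $H_j\subset H$ be the image of $\Num(Y_j)$. We define
$$
J=\{j<k\mid H_{j+1}\ne H_j\}.
$$
If $e_j=0$, then $\sigma$ is orthogonal, $d=1$, $n=2k$, and $j=k-1$. In this case $Y_{j+1}=Y_j$, so $j$ is neither in $J$ nor in $\Sigma$. We assume below that $e_j>0$.

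Let $T_1\subset T_2\subset\dots$ be the tautological flag. A fiber of $Y_{j+1}\to Y_j$ is a variety of isotropic lines in $T_j^\perp/T_j$. This space has rank $r-2j$ and Witt index $l=k-j$. The class $y$ of the fiber lifts to the top Chern class $y_j$ of $\Hom_C(T_{j+1}/T_j,C)$, which is defined over $F_1$ and so vanishes in $H$. The class $z$ of the fiber lifts to some $z_j\in\Num(Y_{j+1})$ of degree $e_j$. Let $\zeta$ be its image in $H$. By Lemmas \ref{bb}(3) and \ref{X},
$$
H_{j+1}=H_j+H_j\zeta.
$$

Let $\pi:H\to H/H_j^+H$ be the projection, and let $\varphi$ be $(\id\otimes\pi)\Delta$ followed by the exchange of the factors. The naturality of $\rho$ gives $\Delta(H_j)\subset H\otimes H_j$ and $\Delta(H_{j+1})\subset H\otimes H_{j+1}$. Since $H_{j+1}$ and $H_j$ agree in degrees below $e_j$, we get
$$
\varphi(\beta)=1\otimes s(\beta)\ \text{ for }\beta\in H_j,\qquad
\varphi(\zeta)=1\otimes s(\zeta)+\pi(\zeta)\otimes1.
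$$
Also $(\id\otimes\aug)\varphi=\pi$. By Lemma \ref{mm} applied to $H_j\subset H$, we have $j\in J$ if and only if $\pi(\zeta)\ne0$. In that case $1$ and $\zeta$ are independent over $H_j$, because a relation $\alpha+\beta\zeta=0$ gives $\pi(\zeta)\otimes s(\beta)=0$. So $\tp H_{j+1}=\tp H_j+e_j$ for $j\in J$, and
$$
\cd_2Y_k=\tp H=\sum_{j\in J}e_j.
$$

Let us show that $J\subset\Sigma$. If $j\notin\Sigma$, the generic fiber of $Y_{j+1}\to Y_j$ has a closed point of odd degree. Let $x$ be the class of its closure. Modulo the ideal generated by $\Num(Y_j)^+$, we have $x\equiv y_j^{l-1}z_j$ and $y_j^l\equiv0$. Let $U$ (respectively $U'$) be the variety of flags in $Y_{j+1}$ (respectively $Y_j$) together with a subspace $W\in X_\kappa$ containing them. The fiber of the projection $f:U\to U'$ is the variety of lines in $W/T_j$. So on $U$ we can write $z_j=\sum_{a<l}u_ay_j^a$ with $u_a\in\Num(U')$, and then $f_*(x)\equiv u_0$. The image of $u_0$ in $H$ is $\zeta$, while $f_*(x)$ is rational of positive degree. Hence $\pi(\zeta)=0$ and $j\notin J$.

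Let $j$ be the largest element of $\Sigma$. We have just seen that $H=H_{j+1}$. If also $H=H_j$, then $\Num(Y_k)$ is generated by $\Num(Y_j)$ and rational classes. Then every numerical class on the generic fiber of $Y_k\to Y_j$, including the class of a point, is defined over $F_1(Y_j)$. This contradicts $j\in\Sigma$. So $j\in J$.

It remains to compute $c'$ for $Y=X_\kappa\times Z$. Consider the subvariety $I\subset Y$ of the pairs of ideals in which the first contains the second. It has codimension $b(r-k)$ and projects into $X_d$. By Lemma \ref{X}, its class in $\Num(X_\kappa)[y]/(y^r)$ is killed by $y^k$. So it is a scalar multiple of $y^{r-k}$, and restriction to $\mathrm{pt}\times Z$ shows that $[I]=y^{r-k}$. Thus $c'$ divides $r-k$. Since $c'\mid c\mid r$, we find that $dc'$ divides $\gcd(\kappa,\ind A)$.

In the half-spin case we also need $dc'\mid\ind C_-$. Put $c_-=(\ind C_-)/d$. This is an integer, because $C_-$ is Brauer-equivalent to $A$ over $K$. We may assume that $c_-<c$. Let $L$ be the ample generator of the geometric Picard group of $X_\kappa$. It is defined over any field over which $X_\kappa$ has a point, and we put $\omega=c_1(L)$. Let $\bar T$ be the geometric tautological bundle of rank $d$ on $Z$. The Tits algebra of $\bar T^*\otimes L$ is Brauer-equivalent to $C_-$. So the sum of $\ind C_-$ copies of this bundle descends to $Y$. Geometrically this sum is $(\Hom_C(T,C)\otimes L)^{\oplus c_-}$. As $\Num(Z)$ vanishes in degrees strictly between $0$ and $b$, its top Chern class gives
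$$
(y+\omega^b)^{c_-}=y^{c_-}+\omega^{bc_-}\in R(Y).
$$
If $d=1$, then $\omega^{c_-}$ is rational because $\ind C_+\mid c_-$. If $d>1$, then $\omega^2=0$. Indeed, $\Num(X_\kappa)$ embeds into $\Num(Y_k)$, whose Poincar\'e polynomial is
$$
\prod_{j<k}(1+t^b+\dots+t^{b(k-j-1)})(1+t^{e_j}).
$$
Here $b\geq4$ and $e_j=d(d-1)/2+b(k-j-1)$, so there is no term $t^2$. In both cases $y^{c_-}\in R(Y)$, so $c'\mid c_-$.

We have shown that $dc'$ divides $d'$. On the other hand, $dc'\geq\ind A_{F(X_\kappa)}$, and this index is $d'$ by Lemma \ref{index}. Cases (1) and (2) of that lemma do not occur, by the maximality of $\kappa$. Indeed, a quadratic pair of degree $2$ with trivial discriminant, or of degree $4$ with a split Clifford component, is hyperbolic \cite[\S15]{KMRT}.
\end{proof}

\begin{example}\label{example}
The set $J$ is not determined by $\Sigma$ and the indexes of the Tits algebras. In characteristic not $2$, let $q_1$ be an anisotropic $7$-dimensional form containing an Albert form. Let $q_2$ be a $7$-dimensional subform of an anisotropic $8$-dimensional form with trivial discriminant and Clifford index $4$. Both even Clifford algebras have index $4$. For both maximal orthogonal grassmannians, $\Sigma=\{0,1,2\}$ and $e_j=3-j$. The first grassmannian is equivalent to the Severi-Brauer variety of a biquaternion division algebra, so its canonical $2$-dimension is $3$. For the second the value is $6$, by the computation of the $J$-invariant in \cite{QSZ} and \cite[Theorem 90.3]{EKM}.
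\end{example}

\section{Witt index and incompressibility theorems}

In this section $F$ is an arbitrary field, $i$ is the $p$-part of $\ind A$, and $d=p^m$ divides $i$. We let $X$ be the variety of isotropic ideals of reduced dimension $d$. If $\sigma$ is present, we assume $d\leq n/2$. In the orthogonal type we assume moreover that
\begin{equation}\label{boundary}
d<n/2,\quad\text{and}\quad(n,d)\ne(6,2),(12,4)\ \text{ if the discriminant is trivial.}
\end{equation}
Let $K$ be a $p$-special closure of $F(X)$. Then $\ind A_K=d$, by Lemma \ref{index} if $\sigma$ is present. As before, $\kappa=kd$ is the largest reduced dimension of an isotropic ideal of $A_K$.

We say that $\sigma$ is {\em $d$-anisotropic} if $X$ has no point of odd degree over $F(Z)$.

\begin{rem}
Assume that the characteristic is not $2$ and that $d>1$ in the symplectic type. By the isotropy theorems of \cite{isotropy} and \cite{KZ}, $\sigma$ is $d$-anisotropic if and only if it is anisotropic over all odd degree extensions of $F$. We do not use this in the proofs.
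\end{rem}

For quadratic forms the next statement is Hoffmann's conjecture, proved by Karpenko \cite{first}, whose use of Steenrod operations we follow. In the orthogonal type and characteristic not $2$, it can also be deduced from \cite{first} and \cite{isotropy}.

\begin{thm}[Witt index theorem]\label{witt}
If $\sigma$ is $d$-anisotropic, then $\kappa$ is at most the $2$-part of $n-\kappa$. In particular, $\gcd(\kappa,i)=\min(\kappa,i)$.
\end{thm}

\begin{proof}
For the first statement we replace $F$ by a $2$-special closure of $F(Z)$. This does not change $\kappa$, and $y$ becomes rational. We use the basis of $\Num(X_K)$ from Lemma \ref{X}. A homogeneous rational class cannot involve $y^az$, because its product with $y^{k-1-a}$ would be a $0$-cycle of odd degree. So $R=\F_2[y]/(y^k)$, and $H$ has the basis $1,\bar z$, where $\bar z$ is the image of $z$. Therefore
$$
\rho(z)=1\otimes z+\bar z\otimes1.
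$$

Let $S=\sum S^a$ be the total Steenrod operation on $\Ch$ (\cite{steenrod}; \cite{primozic} in characteristic $2$). It is a ring automorphism which commutes with pull-backs and satisfies $\deg\big(S(x)c(-T_X)\big)=\deg x$, where $T_X$ is the tangent bundle. Hence it acts on numerical rings. It preserves rational classes, so it acts on $H$ and commutes with $\rho$. For $a>0$ we have $S^a(\bar z)=0$ by degree. Thus $\rho(S^az)=1\otimes S^az$, and $S^az\in R$.

By the Wu formula, $S(z)$ is the push-forward of the total Chern class of the normal bundle of $P$ in $X_K$. The ring $\Num(P)=\F_2[y]/(y^k)$ lives in degrees divisible by $b$. The normal bundle $\Hom_C(T,V/W)$ of $P$ in $Z_K$ therefore has total Chern class $(1+y)^{r-k}$. The normal bundle of $X$ in $Z$ has total Chern class $1$ in $\Num(P)$: either its rank $g$ is less than $b$, or $X_K$ is a quadric and the bundle is $\mathcal O(2)$. So
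$$
S^{ba}(z)=\binom{r-k}{a}y^az.
$$
It follows that $\binom{r-k}{a}$ is even for $0<a<k$. This means that $k$ is at most the $2$-part of $r-k$, as claimed.

Let $q$ be the $2$-part of $n-\kappa$. If $i\leq q$, then $i$ divides $n$ and $n-\kappa$, hence $\kappa$. If $q<i$, then $q$ divides $\kappa$ for the same reason, so $\kappa=q$ divides $i$.
\end{proof}

\begin{thm}[Incompressibility theorem]\label{main}
Let $A$ be of any of the four types over any field, subject to \eqref{boundary} in the orthogonal type. Let $X$ be the variety of isotropic right ideals of reduced dimension $d=p^m$, where $d$ divides the $p$-part $i$ of $\ind A$.
\begin{enumerate}
\item If the type is linear or $\sigma$ is $d$-anisotropic, then
$$
\cd_pX=\dim X-\eps d\cdot\max(0,\kappa-i).
$$
In particular, $X$ is $p$-incompressible if and only if $\kappa\leq i$.
\item Otherwise $\cd_2X=\eps d(i-d)$. Moreover, $i$ divides $\kappa$, unless the type is symplectic and $d=1$.
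\end{enumerate}
\end{thm}

\begin{proof}
We may assume that $F$ is $p$-special. The linear type is \eqref{input}. In (2), $X$ is equivalent to $Z$, and the value is given by \eqref{input} as well. Here $\Sigma=\emptyset$, so Theorem \ref{classical} yields $d'=i$, and $d'$ divides $\kappa$.

Let $\sigma$ be $d$-anisotropic. We first check that $d'=\gcd(\kappa,i)$ also in the half-spin case. There $C_+$ splits over $F(X)$. Suppose that $d<n/2-1$. Then the geometric Picard group of $X$ is generated by the determinant of the tautological bundle. So the kernel of the map from the Brauer group of $F$ to that of $F(X)$ is generated by $d[A]$, see \cite{MT}. For $d>1$ it follows that $C_+$ is split. For $d=1$ one of $C_\pm$ is split, so $C_+$ is split by our choice of signs. In both cases $\ind C_-=i$. The remaining possibility $d=n/2-1$ forces $n=4$ and $d=1$. Then $\gcd(2,i)$ divides $\ind C_-$, because $[A]=[C_+]+[C_-]$ and $\ind C_+\leq\ind C_-$.

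By Theorem \ref{witt} we get $d'=\min(\kappa,i)$. We have $0\in\Sigma$ by the hypothesis on $\sigma$. Since $Y_1=X_{F_1}$ is equivalent to $Y_k$, the set $\Sigma$ has no other element. So $J=\{0\}$, and Theorem \ref{classical} gives
$$
\cd_2X=\eps d(d'-d)+\eps d(n-\kappa)-g.
$$
As $\dim X=\eps d(n-d)-g$, the right-hand side is $\dim X-\eps d(\kappa-d')$.
\end{proof}

For some ranks the condition $\kappa\leq i$ holds automatically. The first case below recovers results of \cite{upper}, \cite{osg} and \cite{ug}. The second extends to all indexes the incompressibility of anisotropic quadrics of dimension $2^s-1$.

\begin{cor}\label{cor}
The variety $X$ of Theorem \ref{main} is $p$-incompressible in each of the following cases:
\begin{enumerate}
\item $A$ is a division algebra of $p$-primary degree;
\item $\sigma$ is $d$-anisotropic and $n=(2^s+1)i$ for some $s\geq0$.
\end{enumerate}
\end{cor}

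\begin{proof}
In (1) we have $i=n$. If $X=Z$, we apply \eqref{input}. Otherwise $0<\kappa\leq n/2$, so $i$ does not divide $\kappa$. Hence we are in case (1) of Theorem \ref{main}, and $\kappa\leq i$.

In (2), the $2$-part $q$ of $n-\kappa$ is less than $n$, so it divides $2^si=n-i$. Thus $\kappa\equiv i\pmod q$. Since $0<\kappa\leq q$ by Theorem \ref{witt}, we conclude that $\kappa\leq i$.
\end{proof}

\end{document}
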